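# Few models and larger models in abstract elementary classes: a short inductive step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that, under instances of the weak GCH, categoricity in $\lambda,\lambda^+$ and an intermediate number of models in $\lambda^{+2},\dots,\lambda^{+n}$ yield a model in $\lambda^{+n+1}$. The same argument gives its companion for $\mathbb L_{\omega_1,\omega}(\mathbf Q)$. Good frames, brimmed models and pcf theory are not used.

## §0 Introduction

Our aim is to reprove the main theorem of [Sh600].

**0.1 Theorem.** *Let $n\ge1$. Assume that $2^\lambda<2^{\lambda^+}<\dots<2^{\lambda^{+n}}$, and that $\mathrm{WDmId}(\lambda^{+\ell})$ is not $\lambda^{+\ell+1}$-saturated for $1\le\ell<n$.*

*1) Let $\mathfrak K$ be an abstract elementary class (a.e.c.) with $\mathrm{LS}(\mathfrak K)\le\lambda$, categorical in $\lambda$ and $\lambda^+$. If $\dot I(\lambda^{+2},\mathfrak K)\ge1$ and $\dot I(\lambda^{+\ell},\mathfrak K)<2^{\lambda^{+\ell}}$ for $2\le\ell\le n$, then $\mathfrak K$ has a model of cardinality $\lambda^{+n+1}$.*

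*2) Let $\lambda=\aleph_0$ and $\psi\in\mathbb L_{\omega_1,\omega}(\mathbf Q)$. If $\dot I(\aleph_1,\psi)\ge1$ and $\dot I(\aleph_\ell,\psi)<2^{\aleph_\ell}$ for $1\le\ell\le n$, then $\psi$ has a model of cardinality $\aleph_{n+1}$.*

In [Sh600, 0.1] the set-theoretic assumptions reach further up, and the index in part (2) is shifted by one. Part (1) follows by applying the next statement to $\kappa=\lambda,\dots,\lambda^{+(n-2)}$ in turn.

**0.2 Theorem.** *Assume that $2^\kappa<2^{\kappa^+}<2^{\kappa^{++}}$ and that $\mathrm{WDmId}(\kappa^+)$ is not $\kappa^{++}$-saturated. Let $\mathfrak K$ be an a.e.c. with $\mathrm{LS}(\mathfrak K)\le\kappa$, categorical in $\kappa$ and $\kappa^+$, with $1\le\dot I(\kappa^{++},\mathfrak K)<2^{\kappa^{++}}$. Then $\mathfrak K$ is categorical in $\kappa^{++}$ and has a model of cardinality $\kappa^{+3}$.*

The known proof of 0.1(1) has three long parts. A good $\lambda^+$-frame is extracted from [Sh576] and [Sh603]. A non-structure theory, [Sh576, §3] and later [Sh838], supplies uniqueness triples. Then [Sh600] passes from each good frame to one in the next cardinal, with a new class and a new order; [JrSh875] reworks this last part. The non-structure theorem of [Sh838] uses the bound $\mu_{\rm unif}$ in place of $2^{\lambda^{+\ell}}$. There are short proofs that uniqueness triples exist (see [BrJa]), but they assume amalgamation and stability in the next cardinal, which here have to be proved.

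We replace all three parts. Beyond the basics of a.e.c.s and stationary sets, the proof of (1) quotes only the weak diamond. For (2) we also quote the analysis of countable models in [Sh48], from which [Sh600] starts as well.

The saving has three sources. First, frames give way to a weak relation between models, which for (1) is just disjointness. It needs no basic types and no stability in the lower cardinal. Second, one counting lemma, 4.3, does the work of the non-structure machinery and gives the full $2^{\kappa^{++}}$ models. Third, the order of the class never changes.

The route remains Shelah's. Passing from unique amalgams to non-forking amalgamation by rectangles, and then coding a stationary set, follows [Sh600, §§5–8]. Fixing amalgams in advance on almost disjoint sets, and using inevitable types, come from [Sh576]. Lemma 4.3 refines the dichotomy behind the amalgamation theorem of [Sh88], and the idea of 8.2 is from [Sh603]. The relation in 3.3 and the argument on unions of saturated models are close to [ShVa]. For reflection, and for categoricity transfer through minimal types, compare [Va] and [GrVa].

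Sections 1 and 2 set up the framework, and §3 gives the examples. In §§4–5 few models yield unique amalgams. In §§6–7 these give control of all extensions in the next cardinal. The theorems are proved in §8.

*Reading instructions.* For 0.1(1) alone, skip §3(B) and §8(B). Sections 6 and 7 do not depend on §§4–5.

## §1 One cardinal and its successor

**1.1 Conventions.** $\mathfrak K=(K,\le)$ is an a.e.c. Embeddings are $\le$-embeddings, and chains are $\le$-increasing. Unless called first order, types are orbital types of single elements. "Almost all" means all members of some club.

**1.2 Definition.** A *layer* of size $\kappa$ is a single isomorphism class $\mathcal K\subseteq K_\kappa$ closed under unions of chains of length $<\kappa^+$. Fix a layer $\mathcal K$ and put $\mu=\kappa^+$.

1) Members of $\mathcal K$ are *small*; the letters $A,B,C,D$ denote small models. A *pair* is $(A,B)$ with $A\le B$. It is *proper* if $A\ne B$.

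2) A model $M$ of cardinality $\mu$ is *large* if it has a *filtration*: a continuous chain $\langle M_i:i<\mu\rangle$ of small models with union $M$. The layer has *few unions* if there are fewer than $2^\mu$ large models up to isomorphism.

3) A large $M$ is *saturated* if, whenever $A\le M$ and $A\le B$, the model $B$ embeds in $M$ over $A$.

4) An isomorphism-closed class $\mathcal E$ of pairs is *ample* if some saturated model has a filtration with every $(M_i,M_{i+1})\in\mathcal E$.

**1.3 Observation.** The following standard facts are used freely.

1) Two filtrations of a model agree almost everywhere. If $M\le N$ are large, then $N_i\cap M=M_i$ for almost all $i$.

2) Let $\delta\le\mu$ be regular. The union $P$ of a chain $\langle M^\alpha:\alpha<\delta\rangle$ of large models is large, and $P_i=\bigcup_{\alpha<\min(\delta,i)}M^\alpha_i$ for almost all $i$.

3) An isomorphism between small submodels of saturated models extends to the whole models. Every large model embeds in any saturated model.

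4) Suppose a saturated model exists. If we build a $\mu$-chain of small models and may enlarge them at successor steps, we can make the union saturated: work inside a saturated model and add its elements one by one.

5) If $\mathcal E$ is ample and $A\le B$, then some continuous chain of length $<\mu$ with steps in $\mathcal E$ starts at $A$ and ends above $B$.

**1.4 Claim.** *Let $\mathcal K$ have amalgamation and let $M$ be large. Suppose that, for each $i$, every proper small extension of $M_i$ has a new element whose type over $M_i$ is realized in $M$. Then $M$ is saturated.*

*Proof.* By amalgamation it suffices to embed a given $B\ge M_{i_0}$ over $M_{i_0}$. Build increasing continuous sequences of ordinals $i_j$, small models $B_j$ and embeddings $f_j:M_{i_j}\to B_j$, starting with $B_0=B$ and the inclusion. If $f_j$ is onto, then $f_j^{-1}{\restriction}B$ is as required. Otherwise the hypothesis lets us put an element of $B_j\setminus\operatorname{ran}f_j$ into the range of $f_{j+1}$. By 1.3(1) this cannot happen for all $j<\mu$. ∎

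**1.5 Claim.** *Let $\mathcal E$ be an isomorphism-closed class of pairs containing a proper pair. Each of the following implies that $\mathcal E$ is ample.*

*1) Every large model is saturated.*

*2) $\mathcal K$ has amalgamation, there are at most $\mu$ types over each $A$, and each of them is realized in some $B$ with $(A,B)\in\mathcal E$.*

*Proof.* For (1), repeat a proper pair $\mu$ times. For (2), take steps in $\mathcal E$ so that every type over every $M_i$ is eventually realized, and use 1.4. ∎

## §2 Independence relations

An *amalgam* of $B,C$ over $A$ is a small model together with embeddings of $B$ and $C$ that agree on $A$. Two amalgams are *equivalent* if they embed in a common small model compatibly with these maps. Under amalgamation this is an equivalence relation, and we count amalgams up to it.

**2.1 Definition.** An *independence relation* on $\mathcal K$ is a relation $B\perp_AC$ on squares $A\le B,C\le D$. It is invariant under isomorphisms and under enlarging or shrinking $D$, and satisfies:

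* *symmetry:* $B\perp_AC$ implies $C\perp_AB$;
* *monotonicity:* $B\perp_AC$ and $A\le B'\le B$ imply $B'\perp_AC$;
* *transitivity:* if $\langle A_i:i\le\alpha\rangle$ and $\langle B_i:i\le\alpha\rangle$ are continuous chains, $\alpha<\mu$, $A_i\le B_i$, and $B_i\perp_{A_i}A_{i+1}$ for $i<\alpha$, then $B_0\perp_{A_0}A_\alpha$.

For large $M$, write $B\perp_AM$ if $B\perp_AC$ whenever $A\le C\le M$. The relation has *reflection* if, for all large $M\le N$, we have $N_i\perp_{M_i}M$ for almost all $i$.

A pair $(A,B)$ is *extendible* if $B$ has an independent amalgam over $A$ with every $C\ge A$. It is a *uniqueness pair* if there is always exactly one. The relation has *existence* if all pairs are extendible.

Given existence, an independent amalgam $D$ of $B,C$ extends to one of $B,C'$ for any $C'\ge C$: amalgamate $D$ and $C'$ independently over $C$.

**2.2 Claim.** *Let $\perp$ be an independence relation with reflection.*

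*1) If the extendible pairs are ample, then $\perp$ has existence.*

*2) If $M\le N$ are large and $M$ is saturated, then $(M_i,N_i)$ is extendible for almost all $i$.*

*3) Let $M,N$ be as in (2) and assume existence. If $A\le M$, $A\le C\le N$ and $A\le B$, then $B$ has a copy $B'\le M$ over $A$ with $B'\perp_AC$.*

*Proof.* Part (1) follows from 1.3(5), transitivity and monotonicity. For (2), embed any extension of $M_i$ into $M$. For (3), choose $i$ with $A\le M_i$, $C\le N_i$ and $N_i\perp_{M_i}M$. Choose $B'\le M$ with $B'\perp_AM_i$. By transitivity $B'\perp_AN_i$. ∎

## §3 Examples

### (A) Two relations available in any layer

**3.1 Example.** The *trivial relation* holds of all squares; it has existence when $\mathcal K$ has amalgamation. *Disjointness* is the relation $B\cap C=A$. Both are independence relations, and disjointness has reflection by 1.3(1).

### (B) The quantifier "there are uncountably many"

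**3.2 Fact** ([Sh48]). *Assume $2^{\aleph_0}<2^{\aleph_1}$ and $1\le\dot I(\aleph_1,\psi)<2^{\aleph_1}$, where $\psi\in\mathbb L_{\omega_1,\omega}(\mathbf Q)$.*

*There is a complete first order theory $T$, in a countable expansion of the vocabulary, with a predicate $R_\varphi(\bar y)$ for each formula $\varphi(x,\bar y)$, such that (1) and (2) below hold. Call an atomic model of $T$* standard *if $R_\varphi(\bar a)$ holds exactly when $\varphi(x,\bar a)$ has uncountably many solutions.*

*1) There is a standard model of cardinality $\aleph_1$. Reducts of standard models satisfy $\psi$, and non-isomorphic standard models have non-isomorphic reducts.*

*Let $K$ be the class of atomic models of $T$ in which $\varphi(x,\bar a)$ has countably many solutions whenever $\neg R_\varphi(\bar a)$. Let $M\le N$ mean that $M\prec N$ and no such formula over $M$ gains a solution. This is an a.e.c. with Löwenheim–Skolem number $\aleph_0$, categorical in $\aleph_0$.*

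*2) Suppose that $K_{\aleph_0}$ has amalgamation. Then the following hold for countable models and finite tuples.*

* *(a) Only countably many first order types over $A$ are realized in $\le$-extensions of $A$. Each is* based on $A$*, meaning that it does not split over some finite subset of $A$.*
* *(b) The first order type of a tuple over $A$ determines its orbital type.*
* *(c) Let $A\le C\le D$, $\bar c\in C$ and $\bar b\in D$, with $\mathrm{tp}(\bar b/C)$ based on $A$. Then, in some extension of $D$, there is $B\ge A$ containing $\bar b$ with $\mathrm{tp}(\bar c/B)$ based on $A$.*

Here $\mathrm{tp}$ is the first order type. Part (1) is the reduction to nice sentences in [Sh48, §§2–3]. For (a) see 2.1 and 4.2 there, for (b) see 4.4, and for (c) see 5.4 and 5.5. Amalgamation is obtained there from $\diamondsuit$; we shall get it from 4.4 below.

**3.3 Claim.** *In the situation of 3.2(2), let $B\perp_AC$ mean that $\mathrm{tp}(\bar b/C)$ is based on $A$ for every finite $\bar b\in B$. On every layer of $K$ this is an independence relation with reflection.*

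*Proof.* Every first order type over a model $A$ that is realized in a $\le$-extension is based on $A$. Otherwise, closing under witnesses to splitting gives a countable counterexample to (a).

Suppose such a type $p$ does not split over $\bar a\in A$, and let $A\le C$. By atomicity, each $\bar c\in C$ has the same type over $\bar a$ as some $\bar c'\in A$. Hence $p$ has exactly one extension to $C$ based on $A$. It contains $\varphi(\bar x,\bar c)$ iff $\varphi(\bar x,\bar c')\in p$. We call it the *free extension*. It again does not split over $\bar a$, so transitivity follows by induction along the chain.

For symmetry, let $B\perp_AC$, $\bar c\in C$ and $\bar b\in B$. Apply (c) to countable submodels containing these tuples and the relevant finite bases. It shows that the formulas $\varphi(\bar x,\bar b)$ true of $\bar c$ are those in the free extension of $\mathrm{tp}(\bar c/A)$. As $\bar b$ was arbitrary, $\mathrm{tp}(\bar c/B)$ is that extension.

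Monotonicity is clear. For reflection, almost every $M_i$ contains a finite base of $\mathrm{tp}(\bar b/M)$ for each $\bar b\in N_i$. ∎

## §4 Counting models

In this section $\theta=\nu^+$ and $2^\nu<2^\theta$. Call $S\subseteq\theta$ *positive* if for every $F:{}^{<\theta}2\to2$ there is $\rho\in{}^\theta2$ such that, for every $x\in{}^\theta2$, the set $\{\delta\in S:F(x{\restriction}\delta)\ne\rho(\delta)\}$ is stationary. We say that $\rho$ *defeats $F$ on $S$*.

**4.1 Fact** ([DvSh65]; see [Sh576, §1]). *The non-positive sets form a proper normal ideal, $\mathrm{WDmId}(\theta)$.*

By Ulam's theorem there are therefore $\theta$ disjoint positive sets.

**4.2 Definition.** 1) A *construction* is a non-empty preordered class $\mathbb P$ with a monotone map $p\mapsto M_p$ into $(K_\nu,\le)$. Every $p$ must have an extension with a larger model. Every increasing sequence of limit length $<\theta$ must have an upper bound whose model is the union.

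A *result* of $\mathbb P$ is the union of the models along an increasing $\theta$-sequence on which they increase strictly and continuously.

2) For $p\le r$, let $T(p,r)$ be the class of extensions of $M_p$ that embed over $M_p$ into $M_s$ for some $s\ge r$. This class shrinks as $r$ grows. We say that $r$ *settles* $p$ if $T(p,s)=T(p,r)$ for all $s\ge r$.

3) A *test* $\Gamma$ assigns to $M\le M'$ a class $\Gamma(M,M')$ of extensions $N$ of $M$. Membership must depend only on the isomorphism type of the diagram $N\ge M\le M'$.

**4.3 Lemma.** *Let $\mathbb P$ be a construction and let $\Gamma_\gamma$ $(\gamma<\theta)$ be tests. Suppose that whenever $r$ settles $p$, there are $p^0\ge r$, $p^1\ge p$ and $\gamma<\theta$ such that*

$$(*)\qquad T(p,r)\subseteq\Gamma_\gamma(M_p,M_s)\quad\text{and}\quad M_{p^1}\notin\Gamma_\gamma(M_p,M_s)\qquad\text{for all }s\ge p^0.$$

*Then $\mathbb P$ has $2^\theta$ non-isomorphic results.*

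*Proof.* **Case 1: some $p$ is settled by no $r\ge p$.**

Every $r\ge p$ then has extensions $r^0,r^1$ and a model $N\notin T(p,r^0)$ that embeds in $M_{r^1}$ over $M_p$. Splitting in this way along a binary tree of height $\theta$ gives $2^\theta$ results, pairwise non-isomorphic over $M_p$. There are at most $2^\nu$ embeddings of $M_p$ into any one model of cardinality $\theta$. So $2^\theta$ isomorphism types occur.

**Case 2: every $p$ is settled by some $r\ge p$.**

For each $p$ that arises choose such an $r$, and $p^0,p^1,\gamma(p)$ as in $(*)$. Note that $p^0$ also settles $p$. To each triple $(\delta,\beta,\gamma)$ with $\delta<\beta<\theta$ and $\gamma<\theta$, assign its own successor ordinal above $\beta$.

For $\eta\in{}^\theta2$ build an increasing sequence $\langle p^\eta_\alpha:\alpha<\theta\rangle$, with $p^\eta_\alpha$ depending only on $\eta{\restriction}\alpha$. Its models $M^\eta_\alpha$ increase strictly and continuously to a result $M^\eta$. We require:

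* (i) if $\delta$ is a limit, then $p^\eta_{\delta+1}\ge(p^\eta_\delta)^{\eta(\delta)}$;
* (ii) if $\alpha$ is assigned to $(\delta,\beta,\gamma)$ and $T(p^\eta_\delta,p^\eta_\alpha)\setminus\Gamma_\gamma(M^\eta_\delta,M^\eta_\beta)$ is non-empty, then one of its members embeds in $M^\eta_{\alpha+1}$ over $M^\eta_\delta$.

Suppose that $f:M^\eta\cong M^\zeta$ maps $M^\eta_\delta$ onto $M^\zeta_\delta$, where $\delta$ is a limit and $\zeta(\delta)=0$. Put $p=p^\eta_\delta$ and $q=p^\zeta_\delta$. Let $N$ be the extension of $M_q$ obtained by transporting $M_{p^1}$ along $f{\restriction}M_p$. We claim that

$$(**)\qquad\eta(\delta)=1\iff N\in T(q,q^0).$$

If $\eta(\delta)=1$, then $N$ embeds in $M^\zeta$ over $M_q$, so $N\in T(q,q^0)$.

Suppose $\eta(\delta)=0$. Choose $\beta>\delta$ with $f(M^\eta_\beta)=M^\zeta_\beta$, and let $\gamma=\gamma(p)$ and $\Gamma=\Gamma_\gamma(M_q,M^\zeta_\beta)$. By $(*)$, every extension of $M_p$ of cardinality $\nu$ that embeds in $M^\eta$ over $M_p$ lies in $\Gamma_\gamma(M_p,M^\eta_\beta)$, while $M_{p^1}$ does not. Transporting by $f$, every such extension of $M_q$ that embeds in $M^\zeta$ lies in $\Gamma$, while $N\notin\Gamma$. So by (ii), at the stage $\alpha$ assigned to $(\delta,\beta,\gamma)$ we had $T(q,p^\zeta_\alpha)\subseteq\Gamma$. Since $q^0$ settles $q$, this gives $T(q,q^0)\subseteq\Gamma$, proving $(**)$.

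The right side of $(**)$ depends only on $\eta{\restriction}\delta$, $\zeta{\restriction}\delta$ and $f{\restriction}M^\eta_\delta$. Enumerate the models as they are built. Then its truth value is a colouring $F$ of the initial segments of a code for $(\eta,\zeta,f)$.

Take disjoint positive sets $X_\varepsilon$ $(\varepsilon<\theta)$ and $\rho$ defeating $F$ on each of them. For $Z\subseteq\theta$, let $\eta_Z$ equal $\rho$ on $\bigcup_{\varepsilon\in Z}X_\varepsilon$ and $0$ elsewhere. If $\varepsilon\in Z\setminus Z'$ and $M^{\eta_Z}\cong M^{\eta_{Z'}}$, then by $(**)$ the colour equals $\rho(\delta)$ for almost all $\delta\in X_\varepsilon$. This is impossible. ∎

The amalgamation theorem of [Sh88] is a special case.

**4.4 Conclusion.** *Let $\lhd$ be a relation on a layer of size $\nu$ that implies proper extension. Suppose that every model has a $\lhd$-extension, and that $A\le B\lhd C\le D$ implies $A\lhd D$. If the layer fails amalgamation, there are $2^\theta$ non-isomorphic unions of continuous $\lhd$-increasing $\theta$-chains.*

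*Proof.* Let $\mathbb P$ be the layer, ordered by $\unlhd$. Then $T(A,B)$ is the class of extensions of $A$ that can be amalgamated with $B$ over $A$, so it is a test. Suppose $B$ settles $A$. Then any two members of $T(A,B)$ embed in a common extension of $B$. Hence one of two non-amalgamable extensions of $A$ lies outside $T(A,B)$. Take a $\lhd$-extension of it as $p^1$, and take $p^0=B$. ∎

## §5 Few models give unique amalgams

**5.1 Hypothesis.** $\perp$ is an independence relation with existence on $\mathcal K$. The class $\mathcal L$ consists either of all large models or of all saturated models, and is a layer of size $\mu$ with few unions. Also $2^\kappa<2^\mu<2^{\mu^+}$, and $\mathrm{WDmId}(\mu)$ is not $\mu^+$-saturated.

**5.2 Main Claim.** *Let $\langle M_i:i<\mu\rangle$ be a filtration of $M\in\mathcal L$, and let $M_0\le B$. There is $N\ge M$ in $\mathcal L$ such that:*

* *(a) $N$ contains a copy $B'$ of $B$ over $M_0$ with $B'\perp_{M_0}M$;*
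* *(b) for stationarily many $i$, the model $N_i$ has only one independent amalgam over $M_i$ with each $M_j$, $j>i$.*

*Proof.* Suppose not. Since $\mathcal L$ is one isomorphism class, every member has a filtration and a $B$ for which the claim fails. We shall apply 4.3 with $\nu=\mu$.

Fix positive sets $S_\gamma\subseteq\mu$ $(\gamma<\mu^+)$ with pairwise non-stationary intersections. To obtain them, take an antichain modulo $\mathrm{WDmId}(\mu)$ and remove from each member the diagonal union of its intersections with the earlier ones.

**Stage A: amalgams fixed in advance.**

A *marked pair* is a pair $(A,C)$ with a well-ordering of $A$ and an unrelated well-ordering of $C$. An *end extension* of $A$ is a well-ordered small $B\ge A$ having $A$ as an initial segment. A proper end extension is *immediate* if no initial segment strictly between $A$ and $B$ is a small $\le$-submodel of $B$. By the a.e.c. axioms, every end extension is reached by a unique continuous chain of immediate ones.

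Consider a marked pair $(A,C)$ together with an immediate end extension $B$ of $A$. For each isomorphism type of such data, choose an independent amalgam $D$ of $B,C$ over $A$, and a well-ordering of $D$ that end-extends that of $C$. Write $(A,C)\preceq(B,D)$ if some continuous chain of marked pairs leads from the first to the second, each step being isomorphic to a chosen one.

Well-orderings are rigid, so induction along the chain gives:

* (A1) Given $(A,C)$ and any end extension $B$ of $A$, there is an amalgam $D$ with $(A,C)\preceq(B,D)$. It is independent, and unique up to isomorphism.

The witnessing chain is unique as well, since its terms are initial segments of prescribed order types. So along a $\preceq$-increasing sequence the witnessing chains extend one another. Hence:

* (A2) $\preceq$ is transitive, and the union of a $\preceq$-increasing sequence of length $<\mu$ is an upper bound for it.

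**Stage B: promises.**

An *$S$-promise* on $M\in\mathcal L$ consists of a well-ordering of $M$ and well-ordered small models $C_i\le M$ $(i\in S)$, with $M_i\le C_i$ for almost all $i\in S$. We give $M_i$ the induced order. An $S$-promise $\langle D_i\rangle$ on $N\ge M$ *continues* it if the order of $N$ end-extends that of $M$ and
$$(M_i,C_i)\preceq(N_i,D_i)\quad\text{for almost all }i\in S.$$
This relation is transitive and does not depend on the filtrations.

A member $p$ of $\mathbb P$ consists of $M_p\in\mathcal L$, a set $u_p\subseteq\mu^+$ of size at most $\mu$, and an $S_\beta$-promise on $M_p$ for each $\beta\in u_p$. Each promise has its own well-ordering. Put $p\le q$ if $M_p\le M_q$, $u_p\subseteq u_q$, and the promises of $q$ continue those of $p$.

Increasing sequences of length $<\mu^+$ have the required upper bounds. Indeed, for each $\beta$ pass to a cofinal subsequence of regular length $\delta\le\mu$. By (A2) and 1.3(2), the models $\bigcup_{\alpha<\min(\delta,i)}C^\alpha_i$ form a promise on the union that continues all the earlier ones.

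**Stage C: a tree of extensions.**

Fix $p$ and $\gamma\notin u_p$. Let $M=M_p$, with a filtration and a model $B$ for which the claim fails. Removing non-stationary sets, assume that the $S_\beta$ $(\beta\in u_p\cup\{\gamma\})$ are disjoint and that $M_i\le C_i$ always holds in the promises of $p$.

For $\xi\in{}^\mu2$ we build a club $E$, a continuous chain $\langle N_i:i\in E\rangle$ and increasing embeddings $M_i\to N_i$. We start with $N_0=B$ and enumerate the new elements as they appear. Given $i\in E$, we choose the next point $j$ of $E$ and an independent amalgam $N_j$ of $N_i,M_j$ over $M_i$, as follows.

* Suppose $i\in S_\beta$ with $\beta\in u_p$. Order $N_i$ by putting the image of $M_i$ first, ordered as in the $\beta$-th promise, and the rest as enumerated. Take $D_i$ with $(M_i,C_i)\preceq(N_i,D_i)$. Choose $j>i$ with $C_i\le M_j$, and amalgamate $D_i,M_j$ independently over $C_i$.
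* Suppose $i\in S_\gamma$ and, for some $j>i$, there are two inequivalent independent amalgams of $N_i,M_j$ over $M_i$. Choose $j$ and two such amalgams, number them $0$ and $1$, and use number $\xi(i)$. In this case we say that $i$ *splits*.
* Otherwise take $j=i+1$ and any independent amalgam.

Everything up to the numbering at $i$ depends only on $\xi{\restriction}i$. Using 1.3(4) if necessary, the union $N^\xi$ lies in $\mathcal L$. Identify $M$ with its image.

For each $\beta\in u_p$, order $N^\xi$ by putting $M$ first and the rest as enumerated. Whenever $N_i\cap M=M_i$, this induces the order used on $N_i$. So the $D_i$ continue the promises of $p$, and we obtain $p^\xi\ge p$ with model $N^\xi$.

Clause (a) holds for $N^\xi$ by transitivity, so (b) fails. Therefore **almost all $i\in S_\gamma$ split**. In particular $N^\xi\ne M$, and $\mathbb P$ is a construction.

**Stage D: omitting one extension.**

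Let $r\ge p$. Fix a well-ordering of $M_r$ and a filtration $\langle R_i\rangle$ of $M_r$ with $M_i\le R_i$. For each $\xi$ define an $S_\gamma$-promise $\sigma^\xi$ on $M_r$, using this order. To a splitting $i$ it assigns $R_j$, where $j$ is the next point of $E$. We claim:

* (D) For some $\xi$, the model $N^\xi$ embeds over $M$ in no $P\ge M_r$ that carries a promise continuing $\sigma^\xi$.

Define a colouring as follows. Its input is a sequence $\xi{\restriction}i$ for which $i$ splits, an end extension $B^*$ of $R_i$, and an embedding $N_i\to B^*$ over $M_i$. By (A1), form $D$ with $(R_i,R_j)\preceq(B^*,D)$. This $D$ is an amalgam of $N_i$ and $M_j$ over $M_i$. The colour is $1$ if it is equivalent to amalgam number $1$, and $0$ otherwise.

Suppose that $P$ carries a promise $\langle D_i\rangle$ continuing $\sigma^\xi$, and that $g:N^\xi\to P$ is an embedding over $M$. For almost all $i\in S_\gamma$, the input $(\xi{\restriction}i,P_i,g{\restriction}N_i)$ produces $D_i$, up to isomorphism. Since $D_i\le P$ and $g$ is an embedding, this amalgam is equivalent to the one inside $N^\xi$. So the colour is $\xi(i)$.

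We may take $P$ to be one fixed member of $\mathcal L$ with universe $\mu$. Then $\xi$, the order of $P$, the embedding of $M_r$ and the map $g$ are coded by a subset of $\mu$. For almost all $i$, its restriction to $i$ determines the input. Thus any $\xi$ defeating the colouring on $S_\gamma$ satisfies (D).

**Stage E: the tests.**

Let $N\in\Gamma_\gamma(M,M')$ mean that every $S_\gamma$-promise on $M'$ has a continuation on some model into which $N$ embeds over $M$. This is a test.

Suppose that $r$ settles $p$. Choose $\gamma\notin u_r$ and then $\xi$ as in (D). Let $p^1=p^\xi$, and let $p^0$ be $r$ with $\sigma^\xi$ added. Let $s\ge p^0$. By (D), the $\gamma$-th promise of $s$ shows that $N^\xi\notin\Gamma_\gamma(M_p,M_s)$.

Now replace that promise by an arbitrary $S_\gamma$-promise on $M_s$. The outcome $s'$ still extends $r$, because $\gamma\notin u_r$. So $T(p,r)=T(p,s')$, and hence $T(p,r)\subseteq\Gamma_\gamma(M_p,M_s)$.

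Thus $(*)$ holds, and 4.3 contradicts the assumption that $\mathcal L$ has few unions. ∎

**5.3 Conclusion.** *If the members of $\mathcal L$ are saturated, then for every pair $(A,B)$ there is a uniqueness pair $(A',B')$ with $A\le A'$, $B\le B'$ and $B\perp_AA'$.*

*Proof.* Apply 5.2 with $M_0=A$, and take $(M_i,N_i)$ as in (b) with $N_i$ containing the copy of $B$. Any $C\ge M_i$ embeds in some $M_j$. Inequivalent independent amalgams with $C$ would extend to inequivalent ones with $M_j$. ∎

## §6 Free amalgamation in one cardinal

**6.1 Hypothesis.** $\perp$ has existence and reflection on $\mathcal K$, and the uniqueness pairs are ample. We fix a saturated model $\mathfrak C$.

**6.2 Definition.** A *tower* is a continuous chain whose steps are uniqueness pairs. A continuous chain $\bar C$ *lies freely over* a continuous chain $\bar B$ of the same length if $B_\xi\le C_\xi$ and $C_\xi\perp_{B_\xi}B_{\xi+1}$ throughout. We then say that $C$ is *free along* $\bar B$ whenever $B_0\le C\le C_0$; by monotonicity we may take $C_0=C$.

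Inside $\mathfrak C$, write $C\downarrow_AB$ if $C$ is free along some tower of length $<\mu$ that starts at $A$ and ends above $B$.

This relation is invariant under automorphisms of $\mathfrak C$, so by 1.3(3) it is a relation on abstract squares.

**6.3 Claim.** *Let $\bar C,\bar C'$ lie freely over a tower $\bar B$ of length at most $\mu$. Embeddings $g:C_0\to\mathfrak C$ and $g':C'_0\to\mathfrak C$ that agree on $B_0$ extend to embeddings of the unions that agree on every $B_\xi$.*

*Proof.* We argue by induction, taking unions at limits. At stage $\xi$, let $D$ contain $g(C_\xi)\cup g'(C'_\xi)$. Extend $g$ so that $g(C_{\xi+1})\perp_{g(C_\xi)}D$. By transitivity $g(B_{\xi+1})\perp_{g(B_\xi)}D$. Do the same for $g'$. As $(B_\xi,B_{\xi+1})$ is a uniqueness pair, composing $g'$ with an automorphism over $D$ makes the two maps agree on $B_{\xi+1}$. ∎

In particular, two copies of $C$ over $B_0$ that are free along one tower of length $<\mu$ are conjugate over its top.

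**6.4 Claim.** *Let $C\downarrow_AB$, and let $\bar X=\langle X_\zeta:\zeta\le\beta\rangle$, $\beta<\mu$, be any continuous chain of small models from $A$ ending above $C$. Then some conjugate of $B$ over $C$ is free along $\bar X$.*

*Proof.* Let $\bar B=\langle B_\xi:\xi\le\alpha\rangle$ be a tower witnessing $C\downarrow_AB$. Build a rectangle $\langle D_{\xi,\zeta}\rangle$ with edges $\bar B$ and a copy of $\bar X$ over $A$. Take an independent amalgam in each cell and direct limits at limits. Embed the rectangle in $\mathfrak C$ over $B_\alpha$.

By transitivity, $D_{0,\beta}$ is free along $\bar B$, and $B_\alpha$ is free along the copy of $\bar X$. By 6.3 we can move the rectangle over $B_\alpha$ so that the copying map is the identity on $C$. An automorphism extending the inverse of that map gives the required conjugate. ∎

**6.5 Main Conclusion.** *$\downarrow$ is an independence relation with existence, and all pairs are uniqueness pairs for it. Claim 2.2(3) holds for $\downarrow$.*

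*Proof.* Monotonicity is clear, and existence follows from 1.3(5) and existence for $\perp$. For symmetry, apply 6.4 to a tower $\bar X$.

For uniqueness, fix one tower $\bar X$ from $A$ ending above $C$. By 6.4, two copies of $B$ that are $\downarrow$-independent from $C$ can be moved over $C$ so as to be free along $\bar X$. By 6.3 they are conjugate over $C$.

For transitivity, let $B_i\downarrow_{A_i}A_{i+1}$ for $i<\alpha$. Fix a tower $\bar X^0=\langle X^0_\zeta:\zeta\le\beta\rangle$ from $A_0$ ending above $B_0$, with $\beta$ a successor. We build increasing embeddings $g_i:B_i\to\mathfrak C$, starting with the identity, and continuous chains $\bar X^i$ from $g_i(A_i)$ ending above $g_i(B_i)$. At limits take unions.

At a successor, 6.4 lets us extend $g_i$ so that $g_{i+1}(A_{i+1})$ is free along $\bar X^i$. Let $\bar X^{i+1}$ witness this, with its last term enlarged to contain $g_{i+1}(B_{i+1})$.

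We now have $X^i_{\zeta+1}\perp_{X^i_\zeta}X^{i+1}_\zeta$ for all $i,\zeta$. By transitivity of $\perp$, the chain $\bar X^\alpha$ lies freely over $\bar X^0$. Hence $g_\alpha(A_\alpha)\downarrow_{A_0}B_0$.

For the last assertion, take a tower from $A$ ending above $B$ and embed it in $M$ step by step. Start with $C_0=C$. By 2.2(3), choose $B_{\xi+1}\le M$ with $B_{\xi+1}\perp_{B_\xi}C_\xi$, and let $C_{\xi+1}\le N$ contain both. ∎

## §7 Is every extension in the next cardinal free?

**7.1 Hypothesis.** We keep 6.1, and assume that the saturated models form a layer $\mathcal K^+$ with few unions. In this section $M,N,P\in\mathcal K^+$.

**7.2 Definition.** Write $M\le^*N$ if $M\le N$ and $N_i\downarrow_{M_i}M$ for almost all $i$. By transitivity it suffices that $N_i\downarrow_{M_i}M_j$ for consecutive points $i<j$ of some club.

Say that $N\ge M$ is *full over* $M$ if, for almost all $i$, every type over $M_i$ is realized in some $B\le N$ with $B\downarrow_{M_i}M$.

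**7.3 Claim.** *1) $\le^*$ is transitive. If $M\le N\le P$ and $M\le^*P$, then $M\le^*N$.*

*2) Each member of a continuous $\le^*$-chain of length $<\mu^+$ is $\le^*$ its union.*

*3) Every $M$ has a full $\le^*$-extension.*

*Proof.* 1) Use transitivity and monotonicity of $\downarrow$.

2) It suffices to treat the first member of a chain $\langle M^\alpha:\alpha<\delta\rangle$ with $\delta\le\mu$ regular. Let $P$ be the union and put $M^\alpha_i=M^\alpha\cap P_i$. For $i<j$ in a suitable club,
$$M^\alpha_j\downarrow_{M^\alpha_i}M^{\alpha+1}_i\quad\text{for all }\alpha<\min(\delta,i).$$
Transitivity in $\alpha$ gives $M^0_j\downarrow_{M^0_i}P_i$.

3) Build a chain $N_k\ge M_k$ with $N_k\downarrow_{M_k}M_{k+1}$ and with saturated union. There are at most $\mu$ types over each $M_i$, since $M$ realizes them all. Treat each of them at some stage $k\ge i$. Realize it in some $B$, take a $\downarrow$-amalgam of $B,M_{k+1}$ over $M_i$, and amalgamate this into $N_{k+1}$ over $M_{k+1}$. By transitivity $B\downarrow_{M_i}M$. ∎

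**7.4 Claim.** *Let $P$ be the union of a continuous $\le^*$-chain $\langle M^\alpha:\alpha<\mu\rangle$ in which each $M^{\alpha+1}$ is full over $M^\alpha$. For any $M\le N$ there is an isomorphism $h:P\to M$ with $h(M^\alpha)\le^*N$ for all $\alpha$.*

*Proof.* Put $M^\alpha_j=M^\alpha\cap P_j$. By 7.3(2) there is a club $E$ such that, for $j\in E$ and $\alpha<j$:

* $P_j\le M^j$, and $M^\alpha_j$ is a small $\le$-submodel of $M^\alpha$;
* $P_j\downarrow_{M^\alpha_j}M^\alpha$;
* the fullness of $M^{\alpha+1}$ over $M^\alpha$ holds at $M^\alpha_j$.

Along a subclub of $E$ we define $h{\restriction}P_j$ and a filtration $\langle N_j\rangle$ of $N$ with $h(P_j)\le N_j$. Start arbitrarily and take unions at limits. Given stage $j$, proceed in three steps.

First, let $A=M^j_{j'}$ for some $j'>j$ in $E$. By the last assertion of 6.5, extend $h$ to $A$, into $M$, so that $h(A)\downarrow_{h(P_j)}N_j$.

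Second, let $c$ be the first element of $M$ not yet in the range. By fullness and saturation, extend $h$, into $M$, to some $B\le P$ with $B\downarrow_AM^j$ and $c\in h(B)$.

Third, choose $k\ge j'$ in $E$ with $B\le P_k$, and a small $D\le N$ containing $N_j\cup h(B)$. By 6.5 again, extend $h{\restriction}A$ to $h':M^j_k\to M$ with $h'(M^j_k)\downarrow_{h(A)}D$. By uniqueness for $\downarrow$ and saturation, $h\cup h'$ extends to an embedding $h:P_k\to M$. Let $k$ be the next stage, and let $N_k$ contain $D$, $h(P_k)$ and the next element of $N$.

The resulting $h$ is onto $M$. At each stage transitivity gives $h(M^j_k)\downarrow_{h(P_j)}N_j$. For $\alpha<j$ we also have $M^\alpha_k\downarrow_{M^\alpha_j}P_j$ inside $M^j_k$. Hence $h(M^\alpha_k)\downarrow_{h(M^\alpha_j)}N_j$, and so $h(M^\alpha)\le^*N$. ∎

**7.5 Conclusion.** *On $\mathcal K^+$ the orders $\le$ and $\le^*$ coincide.*

*Proof.* Suppose that $M\le N$ but $M\not\le^*N$. Let $X$ be a stationary subset of $\{\delta<\mu^+:\operatorname{cf}\delta=\mu\}$. We build a continuous chain $\langle M^\alpha:\alpha<\mu^+\rangle$ in $\mathcal K^+$ such that, for $\alpha<\beta$,
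$$M^\alpha\le^*M^\beta\iff\alpha\notin X.$$

If $\alpha\notin X$, let $M^{\alpha+1}$ be a full $\le^*$-extension of $M^\alpha$. Every limit ordinal has a closed cofinal subset of regular order type that misses $X$, so 7.3(2) handles limits. If $\delta\in X$, apply 7.4 along such a subset, and choose $M^{\delta+1}$ so that $h$ extends to an isomorphism $M^{\delta+1}\to N$. The displayed condition follows from 7.3(1).

An isomorphism between two such unions respects the chains on a club. So the union determines $X$ modulo non-stationary sets. This gives $2^{\mu^+}$ unions, contrary to 7.1. ∎

## §8 Final conclusions

**8.1 Main Lemma.** *Under 7.1, the layer $\mathcal K^+$ has amalgamation. A type over $M\in\mathcal K^+$ is determined by its restrictions to small submodels, and there are at most $\mu$ types over $M$.*

*Proof.* Fix a filtration of $M$. By 6.5 it is a tower for $\downarrow$, and so is its restriction to any club. Let $M\le N,N'$. By 7.5 each of $N,N'$ has a club on which its filtration lies $\downarrow$-freely over that of $M$. Let $i$ belong to both clubs. By 6.3, applied to $\downarrow$, every amalgam of $N_i,N'_i$ over $M_i$ extends to an amalgam of $N,N'$ over $M$.

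This proves amalgamation. It also shows that if $c\in N_i$, with $i$ in the club of $N$, then the type of $c$ over $M$ is determined by $i$ and the type of $c$ over $M_i$. The other two assertions follow. ∎

### (A) Categoricity in two successive cardinals

Assume the hypotheses of 0.2. Then $\mathcal K=K_\kappa$ and $\mathcal L=K_\mu$ are layers, and $\mathcal L$ consists of all large models. By 4.4, applied to proper extension, $\mathcal K$ has amalgamation.

**8.2 Claim.** *The model of cardinality $\mu$ is saturated.*

*Proof.* Suppose not. We first show:

* (†) For every proper pair $(A,C)$ there is $B>A$ that has only one amalgam with $C$ over $A$, and this amalgam is disjoint.

Build $M$ with every $(M_i,M_{i+1})$ isomorphic to $(A,C)$. Some small extension of some $M_i$ does not embed in $M$ over $M_i$, and we may assume $i=0$. Apply 5.2 to this extension and the trivial relation. The resulting $N$ differs from $M$. Any $i$ as in 5.2(b) with $N_i\cap M=M_i\ne N_i$ proves (†).

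Now build proper pairs $(A_\eta,C_\eta)$ for $\eta\in{}^{<\mu}2$, increasing and continuous along branches. Given $\eta$, apply (†) to $(A_\eta,C_\eta)$ to get $B^1$ and the amalgam $D^1$. Then apply it to $(A_\eta,D^1)$ to get $B^0$ and $D^0$. Let $(B^e,D^e)$ be the pair at $\eta^\frown e$. For both values of $e$, the model $D^e$ is the only amalgam of $B^e,C_\eta$ over $A_\eta$, and it is disjoint.

Fix a branch $\eta$, and write $A_i,C_i$ for its models. Suppose that $\eta(\delta)=0$ and that the model $B^1$ of stage $\delta$ embeds in some $A_\alpha$, $\alpha>\delta$, by a map $g$ over $A_\delta$. Extend $g$ to an embedding of $D^1$ into an extension of $A_\alpha$. Since the amalgams are unique, we can extend it successively to each $C_i$, $\delta<i\le\alpha$, so that it is the identity on $A_i$. For $b\in B^1\setminus A_\delta$ we get $g(g(b))=g(b)$, hence $b=g(b)\in A_\alpha$. This contradicts disjointness.

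So $B^1$ embeds in $\bigcup_iA_i$ over $A_\delta$ exactly when $\eta(\delta)=1$. By categoricity there is an isomorphism $f$ from $\bigcup_iA_i$ onto one fixed model. Then $\eta(\delta)$ is computed from $\eta{\restriction}\delta$ and $f{\restriction}A_\delta$, by asking whether the latter extends to $B^1$. No $\eta$ defeats this colouring, contrary to 4.1. ∎

**8.3 Proof of 0.2.** Let $\perp$ be disjointness. By 8.2 and 1.5(1), every isomorphism-closed class containing a proper pair is ample. There are $M<N$ in $K_\mu$, since $K_{\mu^+}\ne\emptyset$. So $\perp$ has existence by 2.2, and there is a proper uniqueness pair by 5.3. Thus 8.1 applies.

Call a non-algebraic type over a small model *minimal* if it has only one non-algebraic extension to each larger small model. By 8.1:

* (‡) Two elements outside $M\in K_\mu$ that realize the same minimal type over a small submodel of $M$ have the same type over $M$.

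*Step 1: there is a minimal type.* Suppose not. By saturation and disjoint amalgamation, each non-algebraic type over an $M_i$ then has two non-algebraic extensions to some $M_j$. List the types over $M$ as $\langle q_\varepsilon:\varepsilon<\mu\rangle$. Build a continuous chain $B_\varepsilon$, with increasing embeddings of models $M_{i_\varepsilon}$ and an element $c\in B_0$ outside their images. At step $\varepsilon$, make the type of $c$ differ from the restriction of $q_\varepsilon$. In the union, $c$ realizes a type over $M$ missing from the list.

*Step 2: some minimal type is inevitable*, that is, realized in every proper small extension of its domain. Suppose not, and start with a minimal type $q$ over $A_0$. Its non-algebraic extensions are minimal. Build a continuous chain in which $A_{i+1}>A_i$ omits the non-algebraic extension of $q$ to $A_i$. The union omits $q$, contrary to 8.2.

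*Step 3: categoricity in $\mu^+$.* Fix $M<N$ in $K_\mu$. By categoricity in $\kappa$, choose a minimal inevitable type $q_i$ over each $M_i$. For almost all $i$ it is realized in $N_i\setminus M$. By Fodor's lemma, one element $c\in N\setminus M$ realizes $q_i$ for all $i$ in a stationary set $S$.

Given any $N'>M$ in $K_\mu$, choose $i\in S$ with $N'_i\cap M=M_i\ne N'_i$. Then $N'_i\setminus M$ realizes $q_i$. By (‡), $N'$ realizes the type of $c$ over $M$.

So every model in $K_\mu$ has a non-algebraic type that is realized in all its proper extensions. By 1.4, applied to the layer $K_\mu$, every model of cardinality $\mu^+$ is saturated. Hence they are all isomorphic.

*Step 4: a model in $\mu^{++}$.* Fix a minimal type $q$ over $A$. For every $M'\ge A$ in $K_\mu$, disjoint amalgamation along a filtration gives $N'\ge M'$ and $c'\in N'\setminus M'$ realizing $q$.

Build continuous chains $M^\alpha\le N^\alpha$ $(\alpha<\mu^+)$ in $K_\mu$, with $A\le M^0$, the $M^\alpha$ strictly increasing, and a realization $c\in N^0$ of $q$ outside every $M^\alpha$. At a successor step take $M'>M^\alpha$ and $N',c'$ as above. By (‡) we can amalgamate $N'$ and $N^\alpha$ over $M^\alpha$ so that $c'=c$.

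The two unions form a proper pair in $K_{\mu^+}$. By Step 3 no model of that cardinality is maximal, so there is a model of cardinality $\mu^{++}=\kappa^{+3}$. This proves 0.2, and with it 0.1(1). ∎

### (B) Sentences of $\mathbb L_{\omega_1,\omega}(\mathbf Q)$

Let $K$ be as in 3.2. For countable models, let $A\lhd B$ mean that $A\le B$ and that $\varphi(x,\bar a)$ gains a solution whenever $A\models R_\varphi(\bar a)$. Such pairs occur inside the standard model, so every countable model has a $\lhd$-extension. Unions of $\lhd$-increasing $\omega_1$-chains are standard. By 4.4, $K_{\aleph_0}$ has amalgamation. So 3.2(2) applies; let $\perp$ be the relation of 3.3.

Call a layer of $K$ *suitable* if:

* (a) it has amalgamation and a proper pair;
* (b) there are at most $\mu$ types over a small model, and each is determined by its first order type;
* (c) if $A\le A'$ and $\bar a\in A$ is finite, some isomorphism $A\to A'$ fixes $\bar a$.

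The layer $K_{\aleph_0}$ is suitable, by 3.2 and atomicity.

**8.4 Claim.** *Let $\mathcal K$ be suitable.*

*1) $\perp$ has existence on $\mathcal K$, and the saturated models form a layer $\mathcal K^+$ with a proper pair.*

*2) If moreover 5.1 holds with $\mathcal L=\mathcal K^+$, then $\mathcal K^+$ is suitable.*

*Proof.* Let $q$ be a type over $A$ that does not split over $\bar a$. An isomorphism as in (c) carries $q$ to a type over $A'$ whose first order part is the free extension. So free extensions exist as orbital types. Furthermore, if an isomorphism-closed class of pairs realizes a free extension of $q$, it realizes $q$ itself. By 1.5(2):

* (§) An isomorphism-closed class of pairs that realizes a free extension of every type is ample.

In particular a saturated model exists.

1) Given $q$ over $A$, take a saturated $M$ with $M_0=A$. Build a continuous chain $N_i\ge M_i$ and $c\in N_0$ realizing the free extension of $q$ over each $M_i$. At successors, realize the next free extension and amalgamate; limits are handled by (b). By 2.2(2) and (§) the extendible pairs are ample, so $\perp$ has existence.

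If $q$ is non-algebraic, then $c\notin M$. Embedding $\bigcup_iN_i$ in a saturated model gives a proper pair of saturated models.

Now let $P$ be the union of a chain $\langle M^\alpha:\alpha<\delta\rangle$ of saturated models, with $\delta\le\mu$ regular. Let $P_i$ be as in 1.3(2), and let $q$ be a type over $P_i$. It is based on some $M^\alpha_i\le P_i$. By 2.2(3), its restriction to $M^\alpha_i$ is realized in a model $B\le M^\alpha$ with $B\perp_{M^\alpha_i}P_i$. By (b), the same element realizes $q$. So $P$ is saturated by 1.4.

2) By 5.3 and (§) the uniqueness pairs are ample. Hence 8.1 gives (a) and (b) for $\mathcal K^+$, and 1.3(3) gives (c). ∎

**8.5 Proof of 0.1(2).** Put $\mathcal K_0=K_{\aleph_0}$ and $\mathcal K_{\ell+1}=(\mathcal K_\ell)^+$. Members of $\mathcal K_1$ are standard, because every countable model has a $\lhd$-extension. Unions of chains of standard models are standard.

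Suppose that $\mathcal K_\ell$ is suitable and $\ell+2\le n$. Then $\mathcal K_{\ell+1}$ has few unions, since $\dot I(\aleph_{\ell+2},\psi)<2^{\aleph_{\ell+2}}$. So it is suitable by 8.4(2). By induction $\mathcal K_{n-1}$ is suitable.

By 8.4(1), $\mathcal K_n$ is a layer of size $\aleph_n$ with a proper pair. A strictly increasing continuous chain in it of length $\aleph_{n+1}$ has a standard union. Its reduct is a model of $\psi$ of cardinality $\aleph_{n+1}$. ∎
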